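\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Best Lipschitz and least gradient maps]{A short proof of the duality between best Lipschitz and least gradient maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daskalopoulos and Uhlenbeck proved that an infinity-harmonic map from a closed hyperbolic manifold to the circle has maximal stretch exactly on a geodesic lamination. On a surface, they showed that the conjugate functions converge to a function of least gradient, which gives this lamination a transverse measure. We give a short, self-contained proof of these results. It needs no elliptic regularity, no regularity theory for minimal boundaries and no flow boxes, and it works for every Riemannian metric.
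\end{abstract}

\maketitle

\section{Introduction}

In his preprint on minimal stretch maps \cite{thurston}, Thurston showed that the best Lipschitz constant between two hyperbolic surfaces is governed by a geodesic lamination, and he suggested that convex duality should explain why. Daskalopoulos and Uhlenbeck \cite{DU} carried out this suggestion for maps to the circle. The purpose of this paper is to give a simple proof of their main result, which consists of \cite[Theorems 1.1, 1.2 and 1.3]{DU}.

Let $M$ be a closed connected Riemannian manifold of dimension $n\geq2$ and let $\rho:\pi_1(M)\to\R$ be a nonzero homomorphism. A function $f$ on the universal cover $\tilde M$ is {\it $\rho$-equivariant} if $f\circ\gamma=f+\rho(\gamma)$ for all $\gamma\in\pi_1(M)$. When $\rho$ is integer valued, the continuous such functions are the lifts of the maps $M\to\R/\Z$ in one homotopy class. The differential $df$ and the local Lipschitz constant
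\[
L_f(x)=\lim_{r\to0}\Lip(f|_{B_r(x)})=\lim_{r\to0}|df|_{L^\infty(B_r(x))}
\]
descend to $M$. Let $L>0$ be the infimum of $\Lip(f)$ over all $\rho$-equivariant $f$, and call $f$ {\it best Lipschitz} if $\Lip(f)=L$. In that case $L_f$ is upper semicontinuous with supremum $L$, so
\[
\lambda_f=\{x\in M: L_f(x)=L\}
\]
is closed and nonempty. We also set
\[
K=\sup_\gamma\frac{|\rho(\gamma)|}{l(\gamma)},
\]
where $\gamma$ runs over the nontrivial free homotopy classes of simple closed curves and $l(\gamma)$ is the least length in the class.

For $p>n$, let $u_p$ minimize $\int_M|df|^p*1$ among $\rho$-equivariant functions, and let $E_p>0$ be the minimum. As in \cite{DU}, an {\it $\infty$-harmonic} function is a locally uniform limit of the $u_p$ along a sequence $p\to\infty$.

\begin{theorem}\label{A}
Let $u$ be $\infty$-harmonic. Then $u$ is best Lipschitz, and $\lambda_u$ is a geodesic lamination, oriented by the direction in which $u$ increases. Furthermore $K=L$.
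\end{theorem}

This follows from Proposition~\ref{limit} and Theorems~\ref{lamination} and~\ref{KL}. Now let $M$ be an oriented surface and let $1/p+1/q=1$. The conjugate function $v_q$ on $\tilde M$ is defined by
\begin{equation}\label{conj}
dv_q=E_p^{-1}|du_p|^{p-2}*du_p
\end{equation}
and by having mean zero on a fixed fundamental domain. This is the normalization of \cite{DU}.

\begin{theorem}\label{B}
Every sequence $q\to1$ has a subsequence along which $v_q$ converges weakly in $BV_{loc}$, and strongly in $L^s_{loc}$ for all $1\leq s<\infty$. Any limit $v$ is locally bounded, is equivariant under a homomorphism $\alpha$, and has least gradient among $\alpha$-equivariant functions. The support of $dv$ lies in $\lambda_f$ for every best Lipschitz $f$, and in particular in $\lambda_u$ for every $\infty$-harmonic $u$.
\end{theorem}

This is contained in Theorems~\ref{compact} and~\ref{concentration}. It shows that $v$ is locally constant off the lift $\tilde\lambda_u\subset\tilde M$ of the lamination.

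\begin{theorem}\label{C}
For any such $u$ and $v$, the function $v$ induces a transverse measure on $\lambda_u$. The measure of a positive transversal with endpoints off $\tilde\lambda_u$ is the increment of $v$ between these endpoints.
\end{theorem}

The precise statement is Theorem~\ref{transverse}. We do not discuss \cite[Theorems 1.4 and 1.5]{DU}, which are separate results about arbitrary oriented laminations.

The proof has three steps. First, we test the equation for $u_p$ against a cone whose vertex lies slightly {\it below} the graph of $u$. This produces at once a maximally stretched line through each point of $\lambda_u$. Second, we smooth a best Lipschitz function $f$ and apply Fatou's lemma to get
\[
1\leq\int_M L_f\,d|dv|\leq L\,\|dv\|\leq1.
\]
The least gradient property, the support of $dv$ and the direction of $dv$ all come from this one chain of inequalities. Third, the direction of $dv$ makes $v$ monotone in a cone of directions. This forces the boundary of $\{v>t\}$ to be a union of leaves, and the transverse measure is simply $dt$.

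For comparison, the proof in \cite{DU} obtains the lamination from the radial $p$-harmonic functions of hyperbolic space and the theory of comparison with cones. It bounds $v_q$ using the regularity of $u_p$ and the finiteness of its critical set. It proves the support and least gradient properties by weighted estimates for $du_p-du$, the Bochner formula and Moser iteration. Finally, it builds the measure from Lipschitz flow boxes and Bonahon's transverse cocycles. None of these is needed here.

The closest later work is that of Backus \cite{backus1,backus2,backus3}, who extends the duality to hypersurfaces in Riemannian manifolds of dimension at most seven. He regards $du$ as a calibration, as we do. His route goes through Anzellotti's pairing, the regularity theory of minimal hypersurfaces and a construction of Lipschitz flow boxes. Other treatments of maximally stretched laminations are in \cite{GK,FLM}. Apart from elementary Riemannian geometry and measure theory, we use only textbook facts about Sobolev functions: the Morrey and Poincar\'e inequalities, Rellich's theorem, traces and truncation.

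Our contribution is the shorter route; the individual devices have precedents. The limit $p\to\infty$ goes back to \cite{BDM}, and the use of cones to \cite{CEG} (see \cite{JS} for metric spaces). For absolute minimizers on Euclidean domains, geodesics through the points of maximal slope are constructed in \cite{BDP}. The differentiability of a Lipschitz function along maximally stretched segments is familiar from optimal transport \cite{EG}. The calibration argument belongs to the theory of the stable norm \cite{federer,bangert,BC}, and mollification is used for a similar purpose in \cite{anzellotti,moser}. Slicing a function of least gradient into level sets comes from \cite{BDG,AB}, and underlies \cite{backus1}. The cone argument in Lemma~\ref{level} is the classical one for boundaries with continuous normal \cite[Chapter 4]{giusti}.

The paper is organized as follows.
\begin{itemize}
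\item Section~\ref{sec:p}: {\it $p$-harmonic maps.} We take the limit $p\to\infty$.
\item Section~\ref{sec:q}: {\it The conjugate functions and their limits.} We construct $v$.
\item Section~\ref{sec:lam}: {\it The geodesic lamination.} We prove Theorem~\ref{A}.
\item Section~\ref{sec:conc}: {\it The concentration of the measure.} We prove Theorem~\ref{B}.
\item Section~\ref{sec:trans}: {\it Construction of the transverse measure.} We prove Theorem~\ref{C}.
\item Section~\ref{sec:rem}: {\it Remarks on the conjectures.} We relate the proof to the conjectures of \cite{DU}.
\end{itemize}

\section{$p$-harmonic maps}\label{sec:p}

In this section we record the standard facts about $u_p$ and its limits. Fix a smooth $\rho$-equivariant function $h$. By the direct method and strict convexity, the minimizer $u_p\in h+W^{1,p}(M)$ exists and is unique up to a constant. It is continuous because $p>n$, and it satisfies
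\begin{equation}\label{EL}
\int|du_p|^{p-2}\langle du_p,d\phi\rangle*1=0
\end{equation}
for all $\phi\in W^{1,p}(M)$. By a partition of unity, (\ref{EL}) also holds on $\tilde M$ for compactly supported $\phi\in W^{1,p}(\tilde M)$. Additive constants play no role, so we assume that all $u_p$ vanish at a base point.

\begin{lemma}\label{sup}
Suppose that $u_p\to u$ locally uniformly along a sequence $p\to\infty$, and that $\limsup|du_p|_{L^p(W)}\leq B$ for an open set $W\subset\tilde M$. Then $|du|_{L^\infty(W)}\leq B$.
\end{lemma}

\begin{proof}
For a smooth vector field $X$ with compact support in $W$, H\"older's inequality gives
\[
\Big|\int u\operatorname{div}X*1\Big|=\lim\Big|\int du_p(X)*1\Big|\leq B\lim_{q\to1}|X|_{L^q}=B\,|X|_{L^1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{limit}
Every sequence $p\to\infty$ has a subsequence along which $u_p$ converges uniformly. Every $\infty$-harmonic function is best Lipschitz, and $\lim_{p\to\infty}E_p^{1/p}=L$.
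\end{proposition}

\begin{proof}
Comparison with Lipschitz functions gives $E_p\leq L^p\vol(M)$. Hence $du_p$ is bounded in $L^{n+1}(M)$ for $p\geq n+1$. Morrey's inequality and the Arzel\`a--Ascoli theorem, applied to $u_p-h$, give the first claim.

Every sequence therefore has a subsequence along which $u_p\to u$ and $E_p^{1/p}\to B\leq L$. A bounded open set $W\subset\tilde M$ is covered by finitely many fundamental domains, so Lemma~\ref{sup} applies to it. Thus $L\leq\Lip(u)\leq B\leq L$, which proves the other two claims.
\end{proof}

\section{The conjugate functions and their limits}\label{sec:q}

In this section $M$ is an oriented surface. By (\ref{EL}), the right side of (\ref{conj}) is a weakly closed $1$-form in $L^q$. It therefore has a primitive $v_q\in W^{1,q}_{loc}(\tilde M)$, which is equivariant under a homomorphism $\alpha_q$. For an equivariant $w\in BV_{loc}(\tilde M)$, we write $|dw|$ for the total variation measure of $dw$ on $M$, and $\|dw\|=|dw|(M)$. Weak convergence in $BV_{loc}$ means convergence in $L^1_{loc}$ together with weak convergence of the derivatives as measures.

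\begin{theorem}\label{compact}
Every sequence $q\to1$ has a subsequence along which $v_q$ converges weakly in $BV_{loc}$. Whenever $v_q\to v$ in this sense, the convergence holds in $L^s_{loc}$ for all $1\leq s<\infty$, and $v$ is locally bounded and equivariant under $\alpha=\lim\alpha_q$. Moreover, for every smooth $\rho$-equivariant $f$,
\begin{equation}\label{two}
\int_Mdf\wedge dv=1\qquad\text{and}\qquad\|dv\|\leq 1/L.
\end{equation}
\end{theorem}

\begin{proof}
By (\ref{EL}) with $\phi=f-u_p$,
\[
\int_Mdf\wedge dv_q=\int_Mdu_p\wedge dv_q=1.
\]
By H\"older's inequality and Proposition~\ref{limit},
\[
\|dv_q\|=E_p^{-1}\int_M|du_p|^{p-1}*1\leq\vol(M)^{1/p}E_p^{-1/p}\longrightarrow1/L.
\]
The Poincar\'e inequality now bounds $v_q$ in $W^{1,1}_{loc}$. Rellich's theorem and the weak compactness of measures give a convergent subsequence. If $v_q\to v$, the constants $\alpha_q(\gamma)=v_q\circ\gamma-v_q$ converge to $v\circ\gamma-v$, and the two displays give (\ref{two}), by lower semicontinuity of the total variation.

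The remaining claims follow once we bound $v_q$ in $L^\infty_{loc}$. We use the Courant--Lebesgue choice of a circle. Fix a small geodesic disc $B_R\subset\tilde M$. By Fubini's theorem there are radii $r=r(q)\in(R/2,R)$ for which the traces of $v_q$ are bounded in $W^{1,1}(\partial B_r)$. Hence $|v_q|\leq C$ on $\partial B_r$, with $C$ independent of $q$. Then $\phi=(v_q-C)_+$ is a limit in $W^{1,q}(B_r)$ of smooth compactly supported functions. As $du_p$ is closed and lies in $L^p$,
\[
0=\int_{B_r}du_p\wedge d\phi=E_p^{-1}\int_{B_r\cap\{v_q>C\}}|du_p|^p*1.
\]
So $du_p$, and with it $dv_q$, vanishes almost everywhere on $B_r\cap\{v_q>C\}$. Thus $d\phi=0$, and so $\phi=0$. The same argument applies to $-v_q$, and we get $|v_q|\leq C$ on $B_{R/2}$.
\end{proof}

\section{The geodesic lamination}\label{sec:lam}

In this section $M$ has any dimension $n\geq2$, and $u=\lim u_p$ is $\infty$-harmonic.

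\subsection{Statement of the theorem}
A {\it geodesic lamination} is a closed subset of $M$ partitioned into simple complete geodesics, its leaves. We call a unit speed curve $\beta$ in $\tilde M$ {\it calibrated} if
\[
u(\beta(t))-u(\beta(s))=L(t-s)\quad\text{for all }s,t.
\]
Since $\Lip(u)=L$, such a curve satisfies $d(\beta(s),\beta(t))\geq|t-s|$. It is therefore a minimizing geodesic, and in particular it has no corners.

\begin{theorem}\label{lamination}
Through each $x\in\tilde\lambda_u$ there passes exactly one complete calibrated geodesic. These geodesics project to the leaves of a geodesic lamination whose underlying set is $\lambda_u$. Their unit tangent field $\tau$ is continuous on $\tilde\lambda_u$, and at each point of $\tilde\lambda_u$ the function $u$ is differentiable, with gradient $L\tau$.
\end{theorem}

\subsection{Comparison with a lowered cone}

\begin{lemma}\label{cone}
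For every $x\in\tilde\lambda_u$ and $r>0$ there are points $y^\pm$ with $d(x,y^\pm)=r$ and $u(y^\pm)=u(x)\pm Lr$.
\end{lemma}

\begin{proof}
Suppose that there is no such $y^+$. Then $u<u(x)+Lr$ on the compact set $S=\{y:d(x,y)=r\}$. So we can choose $0<B<L$ and $\epsilon>0$ such that the cone
\[
\kappa(y)=u(x)-\epsilon+B\,d(x,y)
\]
satisfies $u<\kappa$ on $S$. Note that $u(x)>\kappa(x)$. For large $p$ in our sequence we then have $u_p<\kappa$ on $S$, and the set $W_p=B_r(x)\cap\{u_p>\kappa\}$ contains a fixed open neighborhood $W$ of $x$.

In (\ref{EL}) take $\phi=u_p-\kappa$ on $W_p$ and $\phi=0$ elsewhere. Since $|d\kappa|\leq B$,
\[
\int_{W_p}|du_p|^p*1\leq B\int_{W_p}|du_p|^{p-1}*1.
\]
By H\"older's inequality, $|du_p|_{L^p(W_p)}\leq B\vol(B_r(x))^{1/p}$. Lemma~\ref{sup} now gives $L_u(x)\leq B<L$, a contradiction. To find $y^-$, replace $u$ by $-u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lamination}]
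Minimizing segments from $y^-$ to $x$ and from $x$ to $y^+$ are calibrated, because $\Lip(u)=L$. Any calibrated segment ending at $x$, followed by any calibrated segment starting at $x$, is calibrated and so has no corner. Hence all these segments have the same velocity $\tau(x)$ at $x$. Since $r$ is arbitrary, the whole geodesic $\beta_x(t)=\exp_x(t\tau(x))$ is calibrated. Clearly $L_u=L$ along it, so it lies in $\tilde\lambda_u$, and it is everywhere tangent to $\tau$.

A limit of calibrated geodesics is calibrated, and so is the image of one under a deck transformation. By uniqueness, $\tau$ is continuous and descends to $\lambda_u$. Geodesics in $M$ with velocity $\tau$ can meet each other, or themselves, only with equal velocities. So they are simple, and any two of them coincide or are disjoint.

Finally, for small $r>0$ and all $y$,
\[
Lr-L\,d(y,\beta_x(r))\leq u(y)-u(x)\leq L\,d(y,\beta_x(-r))-Lr.
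\]
Both bounds are smooth near $y=x$, where they vanish and have gradient $L\tau(x)$. This proves the last claim.
\end{proof}

\subsection{The best Lipschitz constant and simple closed curves}

\begin{theorem}\label{KL}
$K=L$.
\end{theorem}

\begin{proof}
The increment of $u$ along a lift of a closed curve $\gamma$ is $\rho(\gamma)$, so $K\leq L$. For the converse we close up a leaf $\beta:\R\to M$, as in \cite{DU}, taking care to obtain a simple curve. If $\beta$ is closed, it already gives $K\geq L$. Otherwise $\beta$ is injective.

Let $r$ be the injectivity radius of $M$ and let $0<\delta<r$. By compactness, two of the points $\beta(jr)$, $j\in\Z$, are within $\delta$ of each other. After shifting the parameter, they are $\beta(0)$ and $\beta(T)$ with $T\geq r$. The shortest segment $\sigma$ from $\beta(0)$ to $\beta(T)$ does not start in the direction $\beta'(0)$, because $\beta$ is injective. Hence $\beta((0,r))$ misses $\sigma$, and there is a first $T'\geq r$ with $\beta(T')\in\sigma$. The arc $\beta([0,T'])$ and a piece of $\sigma$ form a simple closed curve $\gamma$, and
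\[
K\geq\frac{\rho(\gamma)}{l(\gamma)}\geq L\,\frac{T'-\delta}{T'+\delta}\geq L\,\frac{r-\delta}{r+\delta}.
\]
Now let $\delta\to0$.
\end{proof}

\section{The concentration of the measure}\label{sec:conc}

From now on $M$ is an oriented surface, $u$ is $\infty$-harmonic, and $v$ is a limit as in Theorem~\ref{compact}. The sequences defining $u$ and $v$ need not be related. In this section we derive the main properties of $v$ from (\ref{two}) alone.

\begin{theorem}\label{concentration}
The function $v$ has the following properties.
\begin{itemize}
\item[$(i)$] $\|dv\|=1/L\leq\|dw\|$ for every $\alpha$-equivariant $w\in BV_{loc}(\tilde M)$.
\item[$(ii)$] The support of $dv$ lies in $\lambda_f$ for every best Lipschitz $f$.
\item[$(iii)$] $\int_M\omega\wedge dv=\int_{\lambda_u}\omega(\tau)\,d|dv|$ for every continuous $1$-form $\omega$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{smooth}
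Let $f$ be $\rho$-equivariant and Lipschitz. There are smooth $\rho$-equivariant functions $f_j$, with $df_j$ uniformly bounded, such that $\limsup|df_j(x)|\leq L_f(x)$ at every point $x$, and $df_j(x)\to df(x)$ at every point $x$ where $f$ is differentiable.
\end{lemma}

\begin{proof}
Take a finite partition of unity $\{\chi_i\}$ on $M$ subordinate to coordinate discs. Let $f^i$ be a branch of $f$ on the $i$-th disc, and let $f^i_j$ be its mollification at scale $1/j$ in these coordinates. For large $j$, the function $f_j=f+\sum_i\chi_i(f^i_j-f^i)$ is equivariant. It is smooth because each $f-f^i$ is locally constant, and
\[
df_j=\sum_i\chi_i\,df^i_j+\sum_i(f^i_j-f^i)\,d\chi_i.
\]
The second sum tends to zero uniformly. In the first, $df^i_j(x)$ is an average of $df$ over a coordinate disc of radius $1/j$ about $x$. Since the metric is continuous, this gives both bounds on $df_j$. If $f$ is differentiable at $x$, then on that disc $f^i$ differs from its affine approximation by $o(1/j)$. The derivative of the mollifier has $L^1$ norm $O(j)$, so $df^i_j(x)\to df(x)$.
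\end{proof}

\begin{proof}[Proof of Theorem~\ref{concentration}]
Let $f$ be best Lipschitz and let $w$ be as in $(i)$. By the Riesz representation theorem there is a Borel unit vector field $\xi$ such that $\int_M\omega\wedge dw=\int_M\omega(\xi)\,d|dw|$ for all continuous $\omega$. Since $w-v$ is a function on $M$ and $df_j$ is smooth and closed, (\ref{two}) gives
\[
\int_Mdf_j(\xi)\,d|dw|=\int_Mdf_j\wedge dw=\int_Mdf_j\wedge dv=1.
\]
The functions $df_j(\xi)$ are uniformly bounded, so by Fatou's lemma
\begin{equation}\label{chain}
1\leq\int_M\limsup_jdf_j(\xi)\,d|dw|\leq\int_ML_f\,d|dw|\leq L\,\|dw\|.
\end{equation}
Since $L\|dv\|\leq1$, this proves $(i)$, and it shows that for $w=v$ equality holds throughout (\ref{chain}). For $w=v$ we therefore have
\[
\limsup_jdf_j(\xi)=L_f=L\qquad|dv|\text{-almost everywhere}.
\]
As $\lambda_f$ is closed, $(ii)$ follows. Now take $f=u$. By Theorem~\ref{lamination} and Lemma~\ref{smooth}, $df_j(\xi)\to L\langle\tau,\xi\rangle$ at every point of $\lambda_u$. So $\langle\tau,\xi\rangle=1$, that is $\xi=\tau$, almost everywhere for $|dv|$. This is $(iii)$.
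\end{proof}

\section{Construction of the transverse measure}\label{sec:trans}

In this section we work on $\tilde M$. We show that the level sets of $v$ are bounded by leaves, and we obtain the measure by counting intersections with these leaves.

\subsection{Transversals}
A leaf of $\tilde\lambda_u$ is a properly embedded line oriented by $\tau$. Near each of its points it has a right side and a left side.

\begin{definition}
Let $I$ be an open interval and $c:I\to\tilde M$ a continuous path. We call $c$ a {\it positive transversal} if, whenever $c(k)$ lies on a leaf, $c(s)$ is strictly to the right of that leaf for $s$ slightly less than $k$, and strictly to its left for $s$ slightly greater than $k$. Exchanging the two sides defines {\it negative} transversals. A {\it transversal} is a path which is positive or negative near each $s\in I$.
\end{definition}

This includes the admissible transversals of \cite[Section 7]{DU}. Indeed, near each of their intersections with the lamination, the transverse coordinate of an oriented flow box is by definition strictly monotone.

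\begin{definition}
A {\it transverse measure} assigns to each transversal $c$ a nonnegative, locally finite Borel measure $\nu_c$ on $I$, supported in $c^{-1}(\tilde\lambda_u)$, such that:
\begin{itemize}
\item[$(i)$] $\nu_{\gamma\circ c}=\nu_c$ for every $\gamma\in\pi_1(M)$;
\item[$(ii)$] $\nu_c(A)=\nu_{c'}(A')$ whenever there is a bijection $\theta:A\to A'$ between Borel sets such that $c(s)$ and $c'(\theta(s))$ lie on a common leaf for every $s\in A$.
\end{itemize}
\end{definition}

By $(i)$, the measure descends to transversals in $M$. Condition $(ii)$ covers restriction, change of parameter and sliding along leaves. As in \cite{DU}, the support may be smaller than the lamination.

For $t\in\R$, let $\Omega_t^+$ be the largest open set on which $v>t$ almost everywhere, and $\Omega_t^-$ the largest open set on which $v\leq t$ almost everywhere. These two sets are disjoint. Put
\[
\Gamma_t=\tilde M\setminus(\Omega_t^+\cup\Omega_t^-).
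\]
By Theorem~\ref{concentration}$(ii)$ we may take $v$ to be locally constant off $\tilde\lambda_u$. Hence $\Gamma_t\subset\tilde\lambda_u$.

\begin{theorem}\label{transverse}
The formula
\begin{equation}\label{nu}
\nu_c(A)=\int_\R\#\{s\in A:c(s)\in\Gamma_t\}\,dt
\end{equation}
defines a transverse measure. If $c$ is positive, $a<b$, and $c(a),c(b)\notin\tilde\lambda_u$, then
\begin{equation}\label{increment}
\nu_c([a,b])=v(c(b))-v(c(a)).
\end{equation}
\end{theorem}

Equation (\ref{increment}) is the formula by which \cite{DU} defines the measure induced by $v$, so the two measures agree.

\subsection{The level sets of $v$}

\begin{lemma}\label{level}
Each $\Gamma_t$ is a union of leaves. Near any of its points it consists of a single arc of a leaf, with $\Omega_t^-$ on the right and $\Omega_t^+$ on the left.
\end{lemma}

\begin{proof}
Let $z\in\Gamma_t$. Choose oriented coordinates $(x,y)$ centered at $z$ with $\tau(z)=\partial_x$, and write $\tau=\tau^x\partial_x+\tau^y\partial_y$. Theorem~\ref{concentration}$(iii)$, applied to multiples of $dx$ and $dy$, gives the distributional derivatives
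\[
\partial_yv=\tau^x|dv|,\qquad\partial_xv=-\tau^y|dv|.
\]
Fix $0<\delta<1$. As $\tau$ is continuous, there is a square $Q=(-r,r)^2$ such that $|\tau^y|<\delta\tau^x$ on $Q\cap\tilde\lambda_u$. Hence $\partial_ev\geq0$ in $Q$ for every constant vector $e$ in the open cone $C=\{y>\delta|x|\}$. By mollifying, we see that $v(w)\leq v(w')$ for all Lebesgue points $w,w'\in Q$ with $w'-w\in C$. It follows that, for arbitrary $w,w'\in Q$,
\begin{equation}\label{order}
w'-w\in C\quad\Longrightarrow\quad w\in\Omega_t^-\ \text{ or }\ w'\in\Omega_t^+.
\end{equation}
Otherwise there would be Lebesgue points with $v>t$ arbitrarily near $w$, and Lebesgue points with $v\leq t$ arbitrarily near $w'$.

By (\ref{order}), every $w\in\Gamma_t\cap Q$ satisfies
\[
(w+C)\cap Q\subset\Omega_t^+,\qquad(w-C)\cap Q\subset\Omega_t^-.
\]
Taking $w=z$ shows that each vertical segment $\{x\}\times(-r,r)$ in $Q$ meets both $\Omega_t^+$ and $\Omega_t^-$. Being connected, it meets $\Gamma_t$. The same inclusions then show that $\Gamma_t\cap Q$ is the graph of a $\delta$-Lipschitz function $g$, with $\Omega_t^+$ above it and $\Omega_t^-$ below it.

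Since $\delta$ can be taken arbitrarily small, $\Gamma_t$ is tangent to $\tau$ at $z$. This holds at every point of $\Gamma_t$, so $g'=\tau^y/\tau^x$ everywhere along the graph. The graph, parametrized by arc length, is thus a $C^1$ curve with velocity $\tau$. By Theorem~\ref{lamination}, $u$ has derivative $L$ along it. So the graph is calibrated, and hence it is an arc of the leaf through $z$. Finally, the intersection of $\Gamma_t$ with any leaf is now both open and closed in that leaf, so it is empty or the whole leaf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transverse}]
Let $c$ be positive. By Lemma~\ref{level}, each time $c$ meets $\Gamma_t$ it passes from $\Omega_t^-$ to $\Omega_t^+$. These times form a closed discrete subset of $I$. There is at most one of them, since between two consecutive ones $c$ would pass from $\Omega_t^+$ to $\Omega_t^-$ without meeting $\Gamma_t$. So there is $k(t)\in[\inf I,\sup I]$ with
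\[
c^{-1}(\Omega_t^-)=\{s\in I:s<k(t)\},\qquad c^{-1}(\Omega_t^+)=\{s\in I:s>k(t)\}.
\]
The function $k$ is nondecreasing, because $\Omega_t^+$ shrinks as $t$ grows. Formula (\ref{nu}) says that $\nu_c(A)$ is the Lebesgue measure of $k^{-1}(A)$. Thus $\nu_c$ is a Borel measure supported in $c^{-1}(\tilde\lambda_u)$, and it is locally finite because $v$ is locally bounded.

Let $a<b$ with $c(a),c(b)\notin\tilde\lambda_u$. Since $c(a)\in\Omega_t^+$ implies $c(b)\in\Omega_t^+$, we have $v(c(a))\leq v(c(b))$. Also, $k(t)\in[a,b]$ exactly when $v(c(a))\leq t<v(c(b))$. This proves (\ref{increment}).

A general transversal is locally positive up to reversal of the parameter, so (\ref{nu}) defines a locally finite Borel measure for it as well. Property $(i)$ holds because $\gamma\Gamma_t=\Gamma_{t+\alpha(\gamma)}$. Property $(ii)$ holds because $\Gamma_t$ is a union of leaves, so that the integrands for $A$ and $A'$ agree for every $t$.
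\end{proof}

\begin{remark}
The same description recovers $dv$ from the measure. For a smooth compactly supported $1$-form $\omega$ on $\tilde M$, the theorems of Fubini and Stokes give
\[
\int\omega\wedge dv=\int v\,d\omega=\int_\R\Big(\int_{\Omega_t^+}d\omega\Big)dt=\int_\R\Big(\int_{\Gamma_t}\omega\Big)dt,
\]
where $\Gamma_t$ is oriented by $\tau$. Thus $dv$ is the Ruelle--Sullivan current \cite{RS} of $\nu$. In particular $\nu\neq0$, since $\|dv\|=1/L$.
\end{remark}

\section{Remarks on the conjectures}\label{sec:rem}

The curvature of $M$ was never used. So Theorem~\ref{A} includes the last assertion of \cite[Conjecture 9.1]{DU}, that $\lambda_u$ is a geodesic lamination on any closed Riemannian manifold. The differentiability of $u$ away from $\lambda_u$, which is also part of that conjecture, is neither needed nor proved here.

Our argument says nothing about the uniqueness of the limits $u$ and $v$ \cite[Conjectures 9.2 and 9.3]{DU}. Sections~\ref{sec:conc} and~\ref{sec:trans} apply to every locally bounded equivariant function in $BV_{loc}$ that satisfies (\ref{two}), so they cannot detect which of these functions arise as limits of the $v_q$.

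\begin{thebibliography}{99}

\bibitem{anzellotti} G. Anzellotti, {\it Pairings between measures and bounded functions and compensated compactness}, Ann. Mat. Pura Appl. 135 (1983), 293--318.

\bibitem{AB} F. Auer and V. Bangert, {\it Minimising currents and the stable norm in codimension one}, C. R. Acad. Sci. Paris S\'er. I Math. 333 (2001), 1095--1100.

\bibitem{backus1} A. Backus, {\it Minimal laminations and level sets of $1$-harmonic functions}, arXiv:2311.01541.

\bibitem{backus2} A. Backus, {\it An $\infty$-Laplacian for differential forms, and calibrated laminations}, arXiv:2404.02215.

\bibitem{backus3} A. Backus, {\it The canonical lamination calibrated by a cohomology class}, arXiv:2412.00255.

\bibitem{bangert} V. Bangert, {\it Minimal measures and minimizing closed normal one-currents}, Geom. Funct. Anal. 9 (1999), 413--427.

\bibitem{BC} V. Bangert and X. Cui, {\it Calibrations and laminations}, Math. Proc. Cambridge Philos. Soc. 162 (2017), 151--171.

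\bibitem{BDM} T. Bhattacharya, E. DiBenedetto and J. Manfredi, {\it Limits as $p\to\infty$ of $\Delta_pu_p=f$ and related extremal problems}, Rend. Sem. Mat. Univ. Politec. Torino, Special Issue (1989), 15--68.

\bibitem{BDG} E. Bombieri, E. De Giorgi and E. Giusti, {\it Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969), 243--268.

\bibitem{BDP} C. Brizzi and L. De Pascale, {\it A property of absolute minimizers in $L^\infty$ calculus of variations and of solutions of the Aronsson--Euler equation}, arXiv:2107.00081.

\bibitem{CEG} M. G. Crandall, L. C. Evans and R. F. Gariepy, {\it Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations 13 (2001), 123--139.

\bibitem{DU} G. Daskalopoulos and K. Uhlenbeck, {\it Transverse measures and best Lipschitz and least gradient maps}, J. Differential Geom. 127 (2024), 969--1018; arXiv:2010.06551.

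\bibitem{EG} L. C. Evans and W. Gangbo, {\it Differential equations methods for the Monge--Kantorovich mass transfer problem}, Mem. Amer. Math. Soc. 137 (1999), no. 653.

\bibitem{FLM} J. Farre, O. Landesberg and Y. Minsky, {\it Minimizing laminations in regular covers, horospherical orbit closures, and circle-valued Lipschitz maps}, arXiv:2306.14296.

\bibitem{federer} H. Federer, {\it Real flat chains, cochains and variational problems}, Indiana Univ. Math. J. 24 (1974), 351--407.

\bibitem{giusti} E. Giusti, {\it Minimal surfaces and functions of bounded variation}, Birkh\"auser, Boston, 1984.

\bibitem{GK} F. Gu\'eritaud and F. Kassel, {\it Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. 21 (2017), 693--840.

\bibitem{JS} P. Juutinen and N. Shanmugalingam, {\it Equivalence of AMLE, strong AMLE, and comparison with cones in metric measure spaces}, Math. Nachr. 279 (2006), 1083--1098.

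\bibitem{moser} R. Moser, {\it A characterisation of $\infty$-harmonic maps in terms of $1$-currents}, arXiv:2606.10897.

\bibitem{RS} D. Ruelle and D. Sullivan, {\it Currents, flows and diffeomorphisms}, Topology 14 (1975), 319--327.

\bibitem{thurston} W. Thurston, {\it Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\end{thebibliography}

\end{document}
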